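\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[ruled]{algorithm}
\usepackage[noend]{algpseudocode}

\spnewtheorem{clm}{Claim}{\itshape}{\rmfamily}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\enc}{enc}
\DeclareMathOperator{\code}{code}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\simdiff}{\mathbin{\triangle}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathbb{B}}
\allowdisplaybreaks

\title{The approximability of minimising automata with errors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Given a DFA~$M$ and a number~$s$, error-bounded hyper-minimisation asks for a
DFA with at most $s$~states whose language differs from~$L(M)$ on as few words
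as possible. This problem is known to be NP-hard. We determine its
approximability, up to a constant factor, in terms of the depth~$h$ of~$M$,
which is the largest number of preamble states on a path. A deterministic
polynomial-time algorithm respects the bound~$s$ and commits at most $16h$ times
the optimal number of errors. Conversely, for every sufficiently large fixed~$h$
it is NP-hard to achieve the factor $(h-3)/200$, even if the bound~$s$ may be
exceeded by an arbitrary constant factor. Over the binary alphabet it is NP-hard
to come within constant factors of both the size and the number of errors.
Finally, the least number of errors of a $k$-minimal DFA for an $n$-state DFA is
NP-hard to approximate within~$2^{n/12}$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A deterministic finite automaton (DFA) $M=\langle Q,\Sigma,\delta,q_0,F\rangle$
consists of a finite set~$Q$ of states, an alphabet~$\Sigma$, a transition
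function $\delta\colon Q\times\Sigma\to Q$, an initial state~$q_0$ and a set~$F$
of accepting states. All DFAs in this paper are total, and $\abs M$ denotes the
number of states. Every regular language has a unique smallest DFA, which
\textsc{Hopcroft}'s algorithm~\cite{Hop} finds in time
$\mathcal O(\abs\Sigma\,n\log n)$ for $n=\abs M$. If even this DFA is too large,
then it can only be shrunk by changing its language. When $M$ is replaced by a
DFA~$N$, the words in the symmetric difference $L(M)\simdiff L(N)$ are the
\emph{errors} of~$N$.

\emph{Hyper-minimisation}~\cite{BGS} looks for a smallest DFA with finitely many
errors. Such a DFA can be found in near-linear time~\cite{GJ,HM}, and among
these DFAs one with the fewest errors can be found in quadratic time~\cite{MQ}.
A DFA is \emph{$k$-similar} to~$M$ if all its errors are shorter than~$k$, and
it is \emph{$k$-minimal for~$M$} if it is a smallest such DFA. A $k$-minimal DFA
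can also be computed in near-linear time~\cite{GJ,GJM}.

Neither notion lets the user weigh the size against the number of errors.
\textsc{Gawrychowski}, \textsc{Je\.z} and \textsc{Maletti}~\cite{GJM} took up
this question and proved two problems NP-hard. \emph{Error-bounded
hyper-minimisation} asks for the least number $\opt(M,s)$ of errors of a DFA
with at most $s$~states. \emph{Error-bounded $k$-minimisation} asks for the
least number of errors of a $k$-minimal DFA. Their reductions say little about
approximation; the first one separates its two cases by just two errors.

Related trade-offs have since been attacked by discrete optimisation and by
greedy heuristics~\cite{GGS,CHHLV}. For limit-average automata, approximate
minimisation was shown NP-complete by a reduction from a median
problem~\cite{MO}. Strong inapproximability results are known for the smallest
DFA consistent with a sample~\cite{PW,CLN}, but they exploit words whose status
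is unspecified, and an input DFA leaves no such words. We know of no earlier
approximation guarantee, and of no hardness of approximation, for either problem
of~\cite{GJM}.

This paper provides both. The relevant parameter is the \emph{depth}~$h$ of~$M$:
the largest number of states on a path that are reached by only finitely many
words. We always have $h<n$, and for a non-empty finite language $h-1$ is the
length of a longest word. We give a polynomial-time algorithm that returns a DFA
with at most $s$~states and at most $16h\cdot\opt(M,s)$ errors, although
$\opt(M,s)$ may be exponentially large. It selects states by solving a metric
median problem and then turns them into an automaton. Rounding a branching
program to representative states, with losses that accumulate over the layers,
was used by \textsc{Gopalan}, \textsc{Klivans} and \textsc{Meka}~\cite{GKM}. Our
version applies to arbitrary DFAs and to a global budget of states.

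The factor~$h$ arises because the analysis charges an error once for each of its
prefixes. Our main result shows that no efficient algorithm avoids this loss,
unless $\mathrm P=\mathrm{NP}$. For all constants $h\ge203$ and~$\beta$, it is
NP-hard to achieve the factor $(h-3)/200$ on DFAs of depth~$h$, even with
$\beta s$~states. The best possible ratio is therefore~$\Theta(h)$. The
reduction starts from the smooth multi-layered form of label
cover~\cite{DGKR,Khot}. Its analysis follows, through a reversed martingale,
what an arbitrary small DFA still knows about its input.

Error-bounded $k$-minimisation turns out to be much harder: it is NP-hard to
approximate within~$2^{n/12}$. The cause is the restriction on the length of the
errors. If this restriction is dropped, our algorithm matches the size of a
$k$-minimal DFA and comes within a factor~$16k$ of the least number of errors.

The linear lower bound is proved for fixed depth and unbounded alphabets. Over
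the binary alphabet we exclude all constant factors. As a function of~$n$ alone,
the best ratio for error-bounded hyper-minimisation is left open: we show that
it is unbounded and at most~$16n$.

\section{Preliminaries}
\label{sec:prel}

Throughout, $M=\langle Q,\Sigma,\delta,q_0,F\rangle$ is the input DFA. We assume
that it is minimal. A second DFA is written $N=\langle P,\Sigma,\mu,p_0,F'\rangle$,
and $\err(N)=\abs{L(M)\simdiff L(N)}$. We abbreviate $\delta(q_0,u)$ to
$\delta(u)$ and $\mu(p_0,u)$ to~$\mu(u)$. The language accepted from a state~$q$
is~$L_M(q)$, and $[j]=\{1,\dots,j\}$.

The \emph{distance} of two languages is $D(X,Y)=\abs{X\simdiff Y}$, which may be
infinite. It satisfies the triangle inequality and
\begin{equation}
\label{eq:rec}
D(X,Y)=\abs{\{\varepsilon\}\cap(X\simdiff Y)}
       +\sum_{a\in\Sigma}D(a^{-1}X,a^{-1}Y)\enspace.
\end{equation}
For states of~$M$ we put $D(q,q')=D(L_M(q),L_M(q'))$ and
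$D(q,Z)=\min_{z\in Z}D(q,z)$. By minimality, distinct states have distance at
least~$1$.

Let $w(q)$ be the number of words leading to~$q$. The states with $w(q)=\infty$
form the \emph{kernel}, and the others form the \emph{preamble}. The
\emph{depth}~$h$ is the largest number of preamble states on a path. The values
of $w$ and~$D$, and the number of errors of a given DFA, can be computed in
polynomial time by counting paths (see~\cite{MQ}). Numbers are written in binary.

For $k\ge0$, let $K_k$ be the set of states reached by some word of length at
least~$k$. This set is non-empty and closed under transitions, and $K_h$ is the
kernel. We say that $N$ \emph{covers}~$K_k$ if for every $q\in K_k$ some
state~$p$ of~$N$ satisfies $L_N(p)=L_M(q)$. If a word~$u$ is not a prefix of any
error, then $L_N(\mu(u))=L_M(\delta(u))$. Hence every DFA with finitely many
errors covers~$K_h$, and every $k$-similar DFA covers~$K_k$.

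\section{Efficient approximation}
\label{sec:alg}

\subsection{Automata and medians}

We treat both problems at once. Fix~$k$ and let $K=K_k$. A small DFA with few
errors sends most words~$u$ to a state whose language is close to that
of~$\delta(u)$. Its states therefore behave like the centres of a clustering.

\begin{definition}
For a set~$Z$ with $K\subseteq Z\subseteq Q$, let
\[ \cost(Z)=\sum_{q\in Q\setminus K}w(q)\cdot D(q,Z)\enspace. \]
\end{definition}

\begin{lemma}
\label{lem:lower}
If $N$ covers~$K$ and $\err(N)<\infty$, then there is a set~$Z$ with
$K\subseteq Z\subseteq Q$, $\abs Z\le\abs N$ and $\cost(Z)\le2k\cdot\err(N)$.
\end{lemma}

A set of almost minimal cost can be found by local search. We use the following
form of the $(3+\varepsilon)$-approximation for the median problem.

\begin{theorem}[\cite{Arya}]
\label{thm:median}
Given a finite metric space with integer distances, non-negative integer weights
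on its points and a number~$s$, one can find in deterministic polynomial time at
most $s$~centres such that the weighted sum of the distances to the nearest
centre is at most $4$~times the minimum.
\end{theorem}

\subsection{From centres to an automaton}

The set~$Z$ need not be closed under transitions. Redirecting each transition to
the nearest centre may close a cycle and thus cause infinitely many errors.
Instead, we finish the centres one at a time and only allow transitions to
finished centres. Each finished centre~$y$ carries a bound $\val(y)$ on the
number of errors committed from it. For a set~$Y$ of finished centres and
$q\in Q$, let
\[ \Phi_Y(q)=\min_{y\in Y}\bigl(D(q,y)+\val(y)\bigr)\enspace. \]
Algorithm~\ref{alg:round} chooses the order as in \textsc{Knuth}'s generalisation
of \textsc{Dijkstra}'s algorithm~\cite{Knuth}. Infinite values are allowed and
ties are broken arbitrarily.

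\begin{algorithm}
\caption{$\textsc{Round}(M,K,Z)$}
\label{alg:round}
\begin{algorithmic}[1]
\State $Y\gets K$
\State $\val(y)\gets0$ and $\mu(y,a)\gets\delta(y,a)$ for all $y\in K$, $a\in\Sigma$
\While{$Y\ne Z$}
  \State choose $z\in Z\setminus Y$ that minimises $\sum_a\Phi_Y(\delta(z,a))$
  \State $\val(z)\gets\sum_a\Phi_Y(\delta(z,a))$
  \State for each $a$, let $\mu(z,a)$ be a state $y\in Y$ attaining $\Phi_Y(\delta(z,a))$
  \State $Y\gets Y\cup\{z\}$
\EndWhile
\State let $p_0$ be a state of $Z$ attaining $\Phi_Z(q_0)$
\State \Return $\langle Z,\Sigma,\mu,p_0,F\cap Z\rangle$
\end{algorithmic}
\end{algorithm}

\begin{lemma}
\label{lem:round}
\textsc{Round} runs in polynomial time and returns a DFA with $\abs Z$~states
and at most $2\cost(Z)$ errors.
\end{lemma}

\begin{theorem}
\label{thm:alg}
There is a deterministic polynomial-time algorithm that, given $M$, $s$
and~$k$, behaves as follows. If some DFA with at most $s$~states covers~$K_k$
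and commits $m<\infty$ errors, then it returns a DFA with at most $s$~states and
at most $16km$ errors.
\end{theorem}

\begin{corollary}
\label{cor:alg}
Let $M$ have depth~$h$. In polynomial time we can compute
\begin{enumerate}
\item given $s$ with $\opt(M,s)<\infty$, a DFA with at most $s$~states and at
  most $16h\cdot\opt(M,s)$ errors;
\item given~$m$, a DFA with at most $16hm$ errors that is no larger than any DFA
  with at most $m$~errors;
\item given~$k$, a DFA that is no larger than a $k$-minimal DFA for~$M$ and
  commits at most $16k$ times as many errors as the best $k$-minimal DFA.
\end{enumerate}
\end{corollary}

The DFA in the last item need not be $k$-similar to~$M$.
Section~\ref{sec:kmin} shows that this cannot be repaired efficiently, unless
$\mathrm P=\mathrm{NP}$.

\section{Error-bounded hyper-minimisation}
\label{sec:hard}

We now show that the factor in Corollary~\ref{cor:alg}(1) has the right order.
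An instance of \emph{label cover} consists of a bipartite multigraph $(U,V,E)$,
label sets $A_U$ and~$A_V$ with $\abs{A_U}\ge2$, and a map
$\pi_e\colon A_U\to A_V$ for every edge. All vertices of~$U$ have the same
degree, and so do all vertices of~$V$. A labelling~$f$ \emph{satisfies} the edge
$e=(u,v)$ if $\pi_e(f(u))=f(v)$. The \emph{value} of the instance is the largest
fraction of edges that one labelling satisfies.

\begin{theorem}[\cite{ALMSS,Raz}; see \cite{Feige} for regularity]
\label{thm:lc}
For every $\eta>0$ there are label sets for which it is NP-hard to distinguish
instances of value~$1$ from instances of value at most~$\eta$.
\end{theorem}

Our DFA walks through a sequence of questions about such an instance. It stores
a vector with one coordinate for each possible answer to the current question.
In each step it adds up the coordinates that have the same projection, and then
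adds a shift that is spelled out by the input letter. At any time, a test letter
may check one coordinate. A much smaller DFA has to forget some coordinate at
most levels of the walk.
\begin{itemize}
\item If the value is~$1$, it can always forget the coordinate named by a
  satisfying labelling. Each forgotten coordinate projects to the next one, so
  only one coordinate is ever spoilt.
\item If the value is small, its choices at different levels rarely fit
  together. Remembering which coordinate is already spoilt takes more states
  than forgetting it saves. The number of spoilt coordinates thus grows linearly
  along the walk.
\end{itemize}
The work lies in proving the second statement for every DFA, including those
that compress the vector in some other way.

Fix integers $h\ge203$ and $\beta\ge1$, and define the constants
\[ \ell=h-3,\quad g=1000\beta,\quad t=100\ell^2,\quad \lambda=100t^2g^{5t},\quad
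   T=50\ell^3\lambda^2,\quad \eta=\ell/T\enspace. \]
Take an instance from Theorem~\ref{thm:lc} for this~$\eta$. A \emph{question} of
level $i\in\{0,\dots,\ell\}$ is a tuple in $(U\cup V)^T$ with exactly $i$~entries
in~$V$. An \emph{answer} to it assigns a label to each position, from $A_U$
or~$A_V$ as appropriate. There are $r_i=\abs{A_U}^{T-i}\abs{A_V}^i>2t$ answers.
A \emph{move} selects a position holding some $u\in U$ and an edge $e=(u,v)$,
and replaces this entry by~$v$. Its \emph{projection}~$\rho$ maps the answers to
the old question to those to the new one by applying $\pi_e$ at that position.
For a vector~$x$ over~$\Z_g$ indexed by the old answers, put
\[ (\rho_*x)(\sigma')=\sum_{\sigma\colon\rho(\sigma)=\sigma'}x(\sigma)\enspace. \]

We make all levels equally large by copying questions. Let $n_i$ be $g^{r_i}$
times the number of questions of level~$i$, and let $\Gamma=n_0n_1\cdots n_\ell$.
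A \emph{site}~$\xi$ of level~$i$ is a question of level~$i$ with a copy number
from $[\Gamma/n_i]$. Its set of answers is~$R(\xi)$. A \emph{configuration} is a
pair $(\xi,x)$ with $x\in\Z_g^{R(\xi)}$. Every level has exactly
$\Gamma$~configurations.

\begin{definition}
\label{def:M}
The states of~$M$ are $q_0$, $\top$, $\bot$ and all configurations. Only $\top$
is accepting. There are three kinds of letters.
\begin{itemize}
\item Every configuration of level~$0$ has a \emph{start letter}, which leads
  from~$q_0$ to that configuration.
\item A \emph{step letter} consists of a site~$\xi$ of level $i<\ell$, a move
  from its question, a site~$\xi'$ with the resulting question, and a shift
  $y\in\Z_g^{R(\xi')}$. It leads from every $(\xi,x)$ to $(\xi',\rho_*x+y)$,
  where $\rho$ is the projection of the move.
\item A \emph{test letter} $(\xi,\sigma,z,j)$ consists of a site~$\xi$ of some
  level~$i$, an answer $\sigma\in R(\xi)$, a value $z\in\Z_g$ and a number
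  $j\in[m_i]$. It leads from $(\xi,x)$ to~$\top$ if $x(\sigma)=z$.
\end{itemize}
All other transitions lead to~$\bot$. A \emph{route} of level~$i$ is a word
leading to a configuration of level~$i$, and $W_i$ is the number of these
routes. The multiplicities are $m_i=W/W_i$ for $i<\ell$ and $m_\ell=\ell$, where
$W=W_\ell$.
\end{definition}

Routes contain no test letters, and all sites of one level have equally many
step letters. So the multiplicities are well-defined integers. Since $h$
and~$\beta$ are constants, $M$ can be built in polynomial time. It is minimal,
recognises a finite language and has depth $\ell+3=h$.

\begin{definition}
\label{def:fM}
Let $f$ be a labelling that satisfies all edges, and let $f(\xi)\in R(\xi)$ label
each entry of the question of~$\xi$ according to~$f$. The DFA $f(M)$ works
like~$M$, except that at a site~$\xi$ it does not store the coordinate $f(\xi)$
and rejects all tests of this coordinate.
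\end{definition}

This is well defined. Every step from $\xi$ to~$\xi'$ satisfies
$\rho(f(\xi))=f(\xi')$, so the missing coordinate only affects the next missing
coordinate. Let $s=3+(\ell+1)\Gamma/g$.

\begin{lemma}
\label{lem:main}
\mbox{}
\begin{enumerate}
\item If the instance has value~$1$, then some DFA with $s$~states commits
  $2\ell W$ errors.
\item If the instance has value at most~$\eta$, then every DFA with at most
  $\beta s$~states commits more than $\ell^2W/100$ errors.
\end{enumerate}
\end{lemma}

Together with Theorem~\ref{thm:lc}, and with $m=2\ell W$, this gives our main
result.

\begin{theorem}
\label{thm:hard}
Fix integers $h\ge203$ and $\beta\ge1$. Given numbers $s$ and~$m$ and a minimal
DFA~$M$ of depth~$h$ that recognises a finite language, it is NP-hard to
distinguish between
\[ \opt(M,s)\le m\qquad\text{and}\qquad
   \opt(M,\beta s)>\frac{h-3}{200}\cdot m\enspace. \]
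\end{theorem}

Since errors can be counted in polynomial time, the theorem applies to
algorithms that output a DFA. Encoding the letters increases the depth, but it
preserves the gap.

\begin{corollary}
\label{cor:binary}
Fix integers $\alpha,\beta\ge1$. For DFAs over $\{0,1\}$ that recognise finite
languages, it is NP-hard to distinguish $\opt(M,s)\le m$ from
$\opt(M,\beta s)>\alpha m$.
\end{corollary}

\section{Error-bounded $k$-minimisation}
\label{sec:kmin}

A $k$-similar DFA has to treat all long words correctly, however few they are.
We use a small number of long words to prescribe the states of every $k$-minimal
DFA. These states can accept a huge set of short words as well, but only if a
given formula is satisfiable. We reduce from monotone 3-satisfiability, which is
NP-complete~\cite{Garey}. Here each clause~$C$ has at most three literals, which
are either all positive ($\sign(C)=\oplus$) or all negative
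($\sign(C)=\ominus$). We write $x\in C$ if the variable~$x$ occurs in~$C$, and we
assume that every variable occurs.

\begin{definition}
\label{def:kM}
Let the formula have $r$~clauses, and let $k=2r+5$. The alphabet consists of
$0,1,a,\oplus,\ominus,e_1,\dots,e_4$, the clauses, the variables and a letter
$[C,x]$ for each $x\in C$. With $\B=\{0,1\}^r$ and
$H=a^*(e_1\B\cup e_2a^{r+1})$, let $M$ be the minimal DFA for
\[ \B e_3H\;\cup\;a^{r+1}e_4H\;\cup\;
   \bigcup_{x\in C}a^{r+1}\,[C,x]\,C\,x\,a^{r+1}\;\cup\;
   \bigcup_C\B\,C\,C\,\sign(C)\,\B\enspace. \]
\end{definition}

The words of the third part have length~$k$. They force one state for each
occurrence $x\in C$ and one for each variable. The words of the fourth part are
shorter than~$k$ and get no states of their own. To accept those of a clause~$C$,
a $k$-minimal DFA must send them through the state of a variable of~$C$. This
state should continue with $\oplus$ or with~$\ominus$, but not with both.

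\begin{lemma}
\label{lem:kmain}
The DFA~$M$ has at most $11r+8$ states. If the formula is satisfiable, then some
$k$-minimal DFA for~$M$ commits at most $4r\cdot2^r$ errors. Otherwise each of
them commits at least $2^{2r-1}$ errors.
\end{lemma}

The ratio of the two bounds is $2^{r-3}/r$, which exceeds $2^{(11r+8)/12}$ for
large~$r$.

\begin{corollary}
\label{cor:kmin}
Given~$k$ and a DFA~$M$ with $n$~states, it is NP-hard to approximate the least
number of errors of a $k$-minimal DFA for~$M$ within the factor~$2^{n/12}$.
\end{corollary}

\appendix

\section{Proofs for Section~\ref{sec:alg}}

\begin{proof}[of Lemma~\ref{lem:lower}]
For each state~$p$ of~$N$, choose a state $z(p)$ of~$M$ whose language is nearest
to~$L_N(p)$. Let $Z$ be the set of chosen states. Since $N$ covers~$K$ and $M$ is
minimal, $K\subseteq Z$.

Let $e(u)=D(L_M(\delta(u)),L_N(\mu(u)))$, which is the number of errors with
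prefix~$u$. The language of $z(\mu(u))$ is at distance at most~$e(u)$ from
$L_N(\mu(u))$. The triangle inequality gives $D(\delta(u),Z)\le2e(u)$. A word
leading outside~$K$ is shorter than~$k$, and an error has at most $k$~prefixes
shorter than~$k$. Hence
\[ \cost(Z)=\sum_{u\colon\delta(u)\notin K}D(\delta(u),Z)
   \le2\sum_{\abs u<k}e(u)\le2k\cdot\err(N)\enspace. \]
\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:round}]
There are at most $\abs Q$ iterations, and all finite values have polynomially
many bits. Let $N$ be the result, and write $\Phi=\Phi_Z$.

First, $D(L_M(z),L_N(z))\le\val(z)$ for all $z\in Z$. This is clear on~$K$, which
is closed under transitions. For the other centres it follows by induction on
the order in which they are finished: by~\eqref{eq:rec} and the triangle
inequality,
\[ D(L_M(z),L_N(z))\le\sum_a\bigl(D(\delta(z,a),\mu(z,a))+\val(\mu(z,a))\bigr)
   =\val(z)\enspace. \]
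One more use of the triangle inequality gives $\err(N)\le\Phi(q_0)$.

Second, the values are assigned in non-decreasing order. Indeed, when $z$ is
finished, the sum of an unfinished centre either stays the same or acquires a
summand that is at least~$\val(z)$. In both cases it is at least~$\val(z)$.
Every summand of~$\val(z)$ is at most~$\val(z)$, so neither $z$ nor a later
centre can improve it. Thus
\begin{equation}
\label{eq:bellman}
\val(z)=\sum_a\Phi(\delta(z,a))\qquad\text{for }z\in Z\setminus K\enspace.
\end{equation}

By definition, $\Phi(q)\le D(q,q')+\Phi(q')$ for all states $q,q'$, and $\Phi$
vanishes on~$K$. Let $q\notin K$ and let $z$ be a nearest centre. If $z\in K$,
then $\Phi(q)\le D(q,z)$. Otherwise \eqref{eq:bellman} and~\eqref{eq:rec} give
\begin{align*}
\Phi(q)&\le D(q,z)+\sum_a\Phi(\delta(z,a))\\
&\le D(q,z)+\sum_a\bigl(D(\delta(z,a),\delta(q,a))+\Phi(\delta(q,a))\bigr)\\
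&\le2D(q,z)+\sum_a\Phi(\delta(q,a))\enspace.
\end{align*}
So the last bound holds in both cases. Only finitely many words lead
outside~$K$. Unfolding the bound from~$q_0$ yields
$\Phi(q_0)\le2\sum_{u\colon\delta(u)\notin K}D(\delta(u),Z)=2\cost(Z)$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:alg}]
Let $c$ be the product of $\sum_{q\notin K}w(q)$ and the largest finite distance
between two states. Every finite cost is at most~$c$. Put $\Omega=4c+1$. We apply
Theorem~\ref{thm:median} to the metric $\min(D,\Omega)$ on~$Q$, with
weight~$\Omega$ on the states of~$K$ and weight~$w(q)$ on every other state~$q$.

By Lemma~\ref{lem:lower}, there is a solution of cost at most $\min(2km,c)$. The
returned set~$Z$ therefore has cost at most~$8km$ and less than~$\Omega$ in this
instance. All weights, and all distances between distinct states, are at
least~$1$. Hence $Z$ contains~$K$ and no truncated distance contributes to its
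cost. Thus $\cost(Z)\le8km$, and Lemma~\ref{lem:round} completes the proof. \qed
\end{proof}

\begin{proof}[of Corollary~\ref{cor:alg}]
For the first item, use Theorem~\ref{thm:alg} with $k=h$. For the second, do the
same for $s=1,\dots,\abs M$ and return the first result with at most $16hm$
errors. For the third, let $s$ be the size of a $k$-minimal DFA, computed as
in~\cite{GJ,GJM}, and recall that $k$-similar DFAs cover~$K_k$. \qed
\end{proof}

\section{Proofs for Section~\ref{sec:hard}}

\subsection{Random routes}

Choose a route $a_0a_1\cdots a_\ell$ of level~$\ell$ uniformly at random, and let
$(\xi_i,X_i)$ be the configuration of~$M$ after $a_0\cdots a_i$. All sites of a
level have equally many step letters. So each prefix is a uniformly random route
of its level. Given~$\xi_i$, the letters after~$a_i$ are independent of
$a_0\cdots a_i$.

Since the vertices of~$U$ have equal degrees, the route can be generated as
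follows. Draw an independent uniform edge for each of the $T$~positions, and a
uniform sequence of $\ell$~distinct positions. The first question consists of
the $U$-ends of the edges. The $i$-th move replaces the $i$-th selected entry by
the $V$-end of its edge. The copy numbers, the initial vector and the shifts are
independent and uniform. Since the vertices of~$V$ have equal degrees as well,
$\xi_i$ is a uniform site of level~$i$. Let
$\rho_{i,j}\colon R(\xi_i)\to R(\xi_j)$ be the composition of the projections
from level~$i$ to level~$j$.

\begin{lemma}
\label{lem:walk}
\mbox{}
\begin{enumerate}
\item Given $a_0\cdots a_i$, two distinct answers in~$R(\xi_i)$ have the same
  image under~$\rho_{i,\ell}$ with probability at most~$\ell/T$.
\item Suppose that the value is at most~$\eta$, and let $\Lambda(\xi)\subseteq
  R(\xi)$ be a set of at most $\lambda$~answers for each site~$\xi$. Then the sets
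  $\rho_{i,\ell}(\Lambda(\xi_i))$ for $i\in[\ell]$ are pairwise disjoint with
  probability at least~$0.98$.
\end{enumerate}
\end{lemma}

\begin{proof}
Two distinct answers differ at some position. Their images differ there too,
unless this position is selected by a later move. That has probability at most
$(\ell-i)/(T-i)\le\ell/T$.

For the second part, fix $i<j$. Select one answer for each site, in any way. We
claim that $\rho_{i,j}$ maps the answer selected for~$\xi_i$ to the one selected
for~$\xi_j$ with probability at most~$\eta$. To see this, fix all random choices
except the edge $e=(u,v)$ at the position of move~$i+1$. Then $\xi_i$ depends
only on~$u$, and $\xi_j$ only on~$v$. The entries of the selected answers at this
position define a labelling of $U$ and~$V$. The event implies that this labelling
satisfies~$e$, which proves the claim.

Now select the answers independently and uniformly from the sets~$\Lambda(\xi)$,
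and arbitrarily if the set is empty. The claim shows that
$\rho_{i,j}(\Lambda(\xi_i))$ meets $\Lambda(\xi_j)$ with probability at most
$\lambda^2\eta$. If these two sets are disjoint, then by the first part their
images under~$\rho_{j,\ell}$ meet with probability at most $\lambda^2\ell/T$. The
sum of the two bounds is $1/(25\ell^2)$, and there are fewer than $\ell^2/2$
pairs $i<j$. \qed
\end{proof}

\subsection{Proof of Lemma~\ref{lem:main}}

The DFA $f(M)$ has $s$~states. It accepts no word outside~$L(M)$, and it wrongly
rejects exactly $m_i$~tests after each route of level~$i$. So it commits
$\sum_iW_im_i=2\ell W$ errors, which proves the first part.

For the second part, let the value be at most~$\eta$. Suppose for a contradiction
that $\abs N\le\beta s$ and $\err(N)\le\ell^2W/100$. Since $\Gamma\ge g$, we have
$s\le5\ell\Gamma/g$ and hence
\begin{equation}
\label{eq:size}
\abs N\le\ell\Gamma/200\enspace.
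\end{equation}
We will extract short lists of answers from~$N$. We then show that most steps
either change what $N$ knows about some final coordinate, or exhibit a listed
answer about which $N$ is uncertain. Two martingale bounds show that both
events are too rare for this.

\paragraph{Guesses.}
For a route~$u$ of level~$i$, let $d(u)$ be the number of letters~$a$ such that
$ua$ is an error, divided by~$m_i$. Put $d_i=d(a_0\cdots a_i)$ and
$P_i=\mu(a_0\cdots a_i)$. Then
$\err(N)\ge W\bigl(\sum_{i<\ell}\E d_i+\ell\cdot\E d_\ell\bigr)$. Therefore
$\E d_i\le\ell^2/100$ for all~$i$, and with Markov's inequality
\begin{equation}
\label{eq:d}
\E d_\ell\le\ell/100\qquad\text{and}\qquad\Pr[d_i>t]\le10^{-4}\enspace.
\end{equation}

For a state~$p$ and a site~$\xi$, the \emph{guess} $\hat x(p,\xi)$ is the vector
whose coordinate~$\sigma$ is a value~$z$ for which $p$ accepts the most letters
$(\xi,\sigma,z,j)$. Let $\hat x_i=\hat x(P_i,\xi_i)$. Suppose that
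$\hat x_i(\sigma)\ne X_i(\sigma)$ and that $P_i$ accepts $c$~tests of~$\sigma$
with the correct value. Then it wrongly rejects $m_i-c$ tests of~$\sigma$ and
wrongly accepts at least~$c$. Thus $\hat x_i$ and~$X_i$ differ in at most
$d_i$~coordinates.

We say that $p$ \emph{serves}~$\xi$ if some route~$u$ ending at the site~$\xi$
satisfies $\mu(u)=p$ and $d(u)\le t$.

\begin{clm}
\label{clm:serve}
Every state serves at most one site.
\end{clm}

\begin{proof}
Let $p$ serve distinct sites $\xi$ and~$\xi'$ of levels $i$ and~$j$, where
$m_i\le m_j$. Since $p$ serves~$\xi'$, it accepts at least
$(r_j-t)m_j>tm_i$ test letters of~$\xi'$. Each of them causes an error after any
route that ends at~$\xi$ and leads to~$p$. So $p$ does not serve~$\xi$. \qed
\end{proof}

\paragraph{Lists.}
Let $\nu$ be a probability distribution on~$\Z_g^{R(\xi)}$, with
marginals~$\nu^\sigma$. A coordinate~$\sigma$ is \emph{uncertain} if
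$\nu^\sigma(z)\le3/4$ for all~$z$. Let $I(\nu)$ be the set of uncertain
coordinates. A vector is \emph{close} to~$\hat x$ if it differs from~$\hat x$ in
at most $t$~coordinates. We call $\nu$ \emph{concentrated around}~$\hat x$ if
these vectors have probability at least~$0.99$. In that case, for each uncertain
coordinate, a sample is close to~$\hat x$ and differs from it there with
probability at least~$0.24$. These probabilities sum to at most~$t$, so
$\abs{I(\nu)}\le5t$.

For each pair $(p,\xi)$ that occurs as $(P_i,\xi_i)$, let $\nu_{p,\xi}$ be the
distribution of~$X_i$ given this event. Let $S(\xi)$ be the set of states~$p$
that serve~$\xi$ and for which $\nu_{p,\xi}$ is concentrated around
$\hat x(p,\xi)$. A site~$\xi$ of level~$i$ is \emph{large} if
$\abs{S(\xi)}>g^{r_i}/20$, and \emph{small} otherwise. Level~$i$ has
$\Gamma/g^{r_i}$ sites, and $\xi_i$ is uniform. By Claim~\ref{clm:serve}
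and~\eqref{eq:size},
\begin{equation}
\label{eq:large}
\sum_{i=1}^\ell\Pr[\xi_i\text{ is large}]
 \le\frac{20}\Gamma\sum_\xi\abs{S(\xi)}\le\frac\ell{10}\enspace.
\end{equation}
For a small site~$\xi$ of level~$i$, let $\Lambda(\xi)$ consist of the answers
that belong to $I(\nu_{p,\xi})$ for at least $(t/\lambda)g^{r_i}$ states
$p\in S(\xi)$. For a large site let $\Lambda(\xi)=\emptyset$. Double counting
gives
\[ \abs{\Lambda(\xi)}\le\frac{5t\cdot g^{r_i}/20}{(t/\lambda)g^{r_i}}
   \le\lambda\enspace. \]

\paragraph{One step.}
Fix $i\in[\ell]$. Let $\nu$ be the distribution of~$X_i$ given $P_{i-1}$,
$\xi_{i-1}$ and~$a_i$, and let $\nu'=\nu_{P_i,\xi_i}$. Both are determined by
$a_0\cdots a_i$. An answer $\sigma\in R(\xi_i)$ is a \emph{witness} if
\begin{itemize}
\item[(J)] $\abs{\nu^\sigma(z)-\nu'^\sigma(z)}>1/4$ for some $z\in\Z_g$, or
\item[(H)] $\sigma\in I(\nu)\cap\Lambda(\xi_i)$.
\end{itemize}

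\begin{clm}
\label{clm:witness}
With probability at least $0.87-\Pr[\xi_i\text{ is large}]$, both $\nu$
and~$\nu'$ are concentrated around~$\hat x_i$ and a witness exists.
\end{clm}

\begin{proof}
The guess~$\hat x_i$ is determined by either of the two conditionings. By
\eqref{eq:d} and Markov's inequality, each of $\nu$ and~$\nu'$ fails to be
concentrated around it with probability at most~$0.01$. If $\nu'$ is
concentrated around it and $d_i\le t$, then $P_i\in S(\xi_i)$. It therefore
suffices to bound by~$0.1$ the probability of the following event: $\xi_i$ is
small, $P_i\in S(\xi_i)$, $\abs{I(\nu)}\le5t$, and there is no witness.

Condition on $P_{i-1}$, $\xi_{i-1}$ and all of~$a_i$ except its shift~$y$. This
fixes $\xi=\xi_i$, while $y$ remains uniform. The distribution~$\nu$ is the
translate by~$y$ of a fixed distribution. Hence $I=I(\nu)$ is fixed, and we may
assume that $\xi$ is small, $\abs I\le5t$ and $I\cap\Lambda(\xi)=\emptyset$.
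Choose a most likely value for each coordinate of the fixed distribution, and
translate this vector by~$y$. The resulting vector~$b$ of most likely values
of~$\nu$ is uniform in~$\Z_g^{R(\xi)}$. For $p\in S(\xi)$, fix a vector~$b_p$ of
most likely values of~$\nu_{p,\xi}$.

Suppose that $P_i=p\in S(\xi)$ and that no answer satisfies~(J). If
$\sigma\notin I\cap I(\nu_{p,\xi})$, then one of the two marginals gives some
value probability greater than~$3/4$. The other one gives it probability greater
than~$1/2$, so $b(\sigma)=b_p(\sigma)$. Thus $b$ agrees with some~$b_p$ outside
$I\cap I(\nu_{p,\xi})$. As $I$ avoids $\Lambda(\xi)$, this intersection is
non-empty for at most $5t\cdot(t/\lambda)g^{r_i}$ states $p\in S(\xi)$. The
number of such vectors~$b$ is therefore at most
\[ \sum_{p\in S(\xi)}g^{\abs{I\cap I(\nu_{p,\xi})}}
   \le\frac{g^{r_i}}{20}+\frac{5t^2}{\lambda}\,g^{r_i}g^{5t}
   =\frac{g^{r_i}}{10}\enspace. \]
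\qed
\end{proof}

\paragraph{The last level.}
Number the answers of every site of level~$\ell$ by~$[r_\ell]$. For
$0\le i\le\ell$ let
\[ G_i=(P_i,\xi_i,a_{i+1},\dots,a_\ell)\enspace. \]
Since $N$ is deterministic, $G_i$ is a function of~$G_{i-1}$. For
$\tau\in[r_\ell]$, let $\kappa_i^\tau\in\mathbb R^{\Z_g}$ be the distribution of
$X_\ell(\tau)$ given~$G_i$. Then $\kappa_i^\tau=\E[\kappa_{i-1}^\tau\mid G_i]$.
For $i\in[\ell]$ we define two events, using the Euclidean norm:
\begin{itemize}
\item[$J_i$:] $\lVert\kappa_{i-1}^\tau-\kappa_i^\tau\rVert\ge1/5$ for some
  $\tau\in[r_\ell]$;
\item[$H_i$:] $\max_z\kappa_{i-1}^\tau(z)\le4/5$ for some
  $\tau\in\rho_{i,\ell}(\Lambda(\xi_i))$.
\end{itemize}

\begin{clm}
\label{clm:transfer}
$\Pr[J_i]+\Pr[H_i]\ge0.86-\Pr[\xi_i\text{ is large}]$.
\end{clm}

\begin{proof}
Fix $a_0\cdots a_i$ for which the event of Claim~\ref{clm:witness} holds, and fix
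a witness~$\sigma$. It suffices to show that $J_i$ or~$H_i$ holds with
probability at least~$0.99$ over the remaining letters.

These letters determine $\rho=\rho_{i,\ell}$ and a vector~$y$ with
$X_\ell=\rho_*X_i+y$. Let $\tau=\rho(\sigma)$. Given~$\xi_i$, the remaining
letters are independent of the earlier ones. So $X_i$ has distribution~$\nu$
given~$G_{i-1}$, and distribution~$\nu'$ given~$G_i$.

Say that a vector~$x$ \emph{collides} if $x(\sigma')\ne\hat x_i(\sigma')$ for
some $\sigma'\ne\sigma$ with $\rho(\sigma')=\tau$. If $x$ does not collide, then
\[ (\rho_*x+y)(\tau)=x(\sigma)+c\enspace,\qquad\text{where}\quad
   c=y(\tau)+\sum_{\sigma'\ne\sigma,\ \rho(\sigma')=\tau}\hat x_i(\sigma') \]
does not depend on~$x$. By Lemma~\ref{lem:walk}(1), a fixed vector close
to~$\hat x_i$ collides with probability at most~$t\ell/T$. Apply Markov's
inequality to $\nu$ and to~$\nu'$. Except with probability
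$200t\ell/T\le0.01$, the close colliding vectors have mass at most~$0.01$ under
both. By concentration, all colliding vectors then have mass at most~$0.02$
under both. Hence, for every~$z$,
\[ \abs{\kappa_{i-1}^\tau(z+c)-\nu^\sigma(z)}\le0.02\qquad\text{and}\qquad
   \abs{\kappa_i^\tau(z+c)-\nu'^\sigma(z)}\le0.02\enspace. \]
If $\sigma$ satisfies~(J), then $\kappa_{i-1}^\tau$ and~$\kappa_i^\tau$ differ by
at least~$0.21$ in some entry, and $J_i$ holds. If $\sigma$ satisfies~(H), then
all entries of~$\kappa_{i-1}^\tau$ are at most~$0.77$, and $H_i$ holds. \qed
\end{proof}

\begin{clm}
\label{clm:rare}
$\sum_{i=1}^\ell\Pr[J_i]\le0.5\ell$ and $\sum_{i=1}^\ell\Pr[H_i]\le0.07\ell$.
\end{clm}

\begin{proof}
Let $\gamma_\tau=\Pr[X_\ell(\tau)\ne\hat x_\ell(\tau)]$. By~\eqref{eq:d},
$\sum_\tau\gamma_\tau\le\E d_\ell\le\ell/100$. The guess~$\hat x_\ell$ is a
function of~$G_\ell$, and thus of every~$G_i$. Put
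\[ Y_i^\tau=1-\kappa_i^\tau(\hat x_\ell(\tau))
   =\Pr[X_\ell(\tau)\ne\hat x_\ell(\tau)\mid G_i]\enspace. \]
The increments of a martingale are orthogonal, and
$\lVert\kappa_\ell^\tau\rVert^2\ge(1-Y_\ell^\tau)^2$. Therefore
\[ \sum_{i=1}^\ell\E\lVert\kappa_{i-1}^\tau-\kappa_i^\tau\rVert^2
   =\E\lVert\kappa_0^\tau\rVert^2-\E\lVert\kappa_\ell^\tau\rVert^2
   \le2\,\E Y_\ell^\tau=2\gamma_\tau\enspace. \]
Summing over~$\tau$ gives $\sum_i\Pr[J_i]\le25\cdot2\cdot\ell/100$.

Call $\tau$ \emph{spoilt} if $Y_i^\tau\ge1/5$ for some~$i$. The sequence
$Y_\ell^\tau,\dots,Y_0^\tau$ is a non-negative martingale with
mean~$\gamma_\tau$. By Doob's maximal inequality, $\tau$ is spoilt with
probability at most~$5\gamma_\tau$. So the expected number of spoilt coordinates
is at most~$0.05\ell$. If $H_i$ holds, then $\rho_{i,\ell}(\Lambda(\xi_i))$
contains a spoilt coordinate. When these sets are pairwise disjoint, the number
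of events~$H_i$ that hold is thus at most the number of spoilt coordinates. By
Lemma~\ref{lem:walk}(2), the remaining outcomes add at most $0.02\ell$ to the
expectation. \qed
\end{proof}

Claim~\ref{clm:transfer} and~\eqref{eq:large} give
$\sum_i(\Pr[J_i]+\Pr[H_i])\ge0.76\ell$, whereas Claim~\ref{clm:rare} bounds this
sum by~$0.57\ell$. This contradiction proves Lemma~\ref{lem:main}. \qed

\subsection{Proof of Corollary~\ref{cor:binary}}

Take an instance $(M,s,m)$ of Theorem~\ref{thm:hard} with $h=200\alpha+3$ and
with $3\beta$ in place of~$\beta$. Let $c=\lceil\log_2\abs\Sigma\rceil\ge1$ and
$b=2^c$, and fix an injection $\code\colon\Sigma\to\{0,1\}^c$. Define the
morphism $\varphi(a)=0^b\code(a)$ and put $\enc(u)=\varphi(u)0^b$.

From a DFA~$N$ we obtain a DFA for $\enc(L(N))$ with at most $2b\abs N$ states:
replace each state by a chain of $b$~states followed by a binary tree with $b-1$
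inner nodes, and add a sink. Let $M'$ be the minimal DFA for $\enc(L(M))$, and
let $s'=2bs$. Then $\opt(M',s')\le\opt(M,s)$. It remains to show that
$\opt(M,3\beta s)\le\opt(M',\beta s')$.

Let $N'$ have at most $\beta s'$ states, all reachable, and finitely many errors
with respect to~$M'$. All its states then accept finite languages. For
$0\le j\le b$, let $O_j=\{v\mid0^jv\in\enc(\Sigma^*)\}$. The words of~$O_j$ have
length $b-j$ modulo $b+c$. Assign to each state~$p$ an \emph{offset}~$j(p)$ that
maximises $\abs{L_{N'}(p)\cap O_j}$. Fix an offset~$j$ that is assigned to at
most $\abs{N'}/(b+1)\le2\beta s$ states.

The DFA~$N$ over~$\Sigma$ consists of these states and a rejecting sink, so
$\abs N\le3\beta s$. On input~$u$ it follows the state of~$N'$ after
$\varphi(u)0^j$, and it enters the sink as soon as this state has a different
offset. A state is accepting in~$N$ if it accepts $0^{b-j}$ in~$N'$. If $N$ does
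not enter the sink on~$u$, then it accepts~$u$ exactly when $N'$
accepts~$\enc(u)$.

Consider a word~$u$ on which $N$ has just entered the sink, and let $p$ be the
state of~$N'$ after $\varphi(u)0^j$. The DFA~$N$ rejects all words~$uv$, while
$N'$ accepts $\enc(uv)$ for exactly $\abs{L_{N'}(p)\cap O_j}$ of them. This
number is at most $\abs{L_{N'}(p)\cap O_{j(p)}}$. For each $v'$ in the latter
set, $N'$ accepts $\varphi(u)0^jv'$. By its length, this word lies outside
$\enc(\Sigma^*)$, so it is an error. No two of the words~$u$ considered here are
prefixes of one another, and hence they yield different errors. Thus the
additional errors of~$N$ are paid for by the errors of~$N'$ outside
$\enc(\Sigma^*)$, and $N$ commits no more errors than~$N'$. \qed

\section{Proofs for Section~\ref{sec:kmin}}

\begin{proof}[of Lemma~\ref{lem:kmain}]
We identify the states of~$M$ with their languages. They are:
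\begin{itemize}
\item[(a)] the states after $0^j$ for $0\le j\le r$, the states after $a^j$ for
  $j\in[r+1]$, and~$H$. Their languages are infinite, and any two of them differ
  in infinitely many words.
\item[(b)] the kernel states $\{0,1\}^j$ for $0\le j\le r$, $\{a^j\}$ for
  $j\in[r+1]$, and~$\emptyset$.
\item[(c)] a state $\{v_{C,x}\}$ with $v_{C,x}=Cxa^{r+1}$ for each $x\in C$, and
  a state $\{v_x\}$ with $v_x=xa^{r+1}$ for each variable~$x$. They are reached
  by $u_{C,x}=a^{r+1}[C,x]$ and by $u_x=u_{C,x}C$, where the latter uses a fixed
  clause containing~$x$.
\item[(d)] the states $C\sign(C)\B$ for all clauses~$C$, and $\oplus\B$
  and~$\ominus\B$ if these signs occur.
\end{itemize}
These are at most $11r+8$ states. Redirecting all transitions into~(d) to the
sink and deleting the states~(d) loses only words of length $2r+3<k$. Call the
resulting $k$-similar DFA~$M_0$.

Let $N$ be any $k$-similar DFA. The words leading to the states~(a) in~$M$ lead
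in~$N$ to states with infinite languages, and different states of~(a) give
different states of~$N$. Each state~(b) has an equivalent state in~$N$. The
words $u_{C,x}$ and~$u_x$ lead to states with finite languages, which we call
the \emph{hosts} of $(C,x)$ and of~$x$. They accept $v_{C,x}$ and~$v_x$,
respectively, because $u_{C,x}v_{C,x}$ and $u_xv_x$ have length~$k$. So no host
is equivalent to a state~(b).

Two hosts cannot coincide. Otherwise, order them so that the word~$u$ of the
first is at least as long as that of the second. Then $N$ accepts the word~$u$
of the first followed by the word~$v$ of the second. This word has length at
least~$k$ and is not in~$L(M)$, a contradiction. Consequently $M_0$ is
$k$-minimal, and every $k$-minimal DFA has exactly the states just listed.

Suppose that an assignment satisfies the formula. We modify~$M_0$ as follows. For
each clause~$C$, choose a variable $x\in C$ that satisfies it, and let the
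$C$-transition of the state after~$0^r$ lead to the host of~$(C,x)$. For each
variable~$x$, let the transition of its host on~$\oplus$ (if $x$ is true) or
on~$\ominus$ (if $x$ is false) lead to the state~$\B$. The new DFA accepts all
of~$L(M)$. Its errors are the $r2^r$ words in the sets $\B\,C\,v_{C,x}$ for the
chosen pairs, and at most $3r2^r$ words consisting of $u_{C,x}C$, a sign and a
word of~$\B$. All of them have length $2r+4<k$. So this DFA is $k$-minimal and
commits at most $4r2^r$ errors.

Conversely, let $N$ be $k$-minimal with fewer than $2^{2r-1}$ errors. Declare a
variable true if its host accepts more than half of~$\oplus\B$. Consider a
clause~$C$. There is a word $u\in\B$ such that fewer than $2^{r-1}$ errors begin
with~$uC$. Let $p=\mu(uC)$ and $p'=\mu(uCC)$. The state~$p'$ accepts more than
half of $\sign(C)\B$, and less than half of the corresponding set with the
opposite sign. Both $p$ and~$p'$ have finite languages that contain a word with
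a sign, so both are hosts.

Let $u'$ be the word from~(c) that leads to~$p$, and let $v'$ be the word
from~(c) that belongs to~$p'$. Then $N$ accepts $u'Cv'$, which has length at
least $2r+5=k$ and hence lies in~$L(M)$. This forces $u'=u_{C,x}$ and $v'=v_x$
for some $x\in C$. So $p'$ is the host of a variable of~$C$, and our assignment
satisfies~$C$. \qed
\end{proof}

\end{document}
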